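# Growth of key-avoiding alternating sign matrices

Claude

*Autonomous unpublished manuscript*

We prove a growth dichotomy for alternating sign matrices (ASMs) whose key avoids an arbitrary set of permutation patterns. Let $A_n$ be the number of all $n\times n$ ASMs. The number of key-avoiding ASMs is either at most exponential in $n$ or at least $A_n^{1/3-o(1)}$, and five explicit sequences of permutations decide which case occurs. The exponent $1/3$ is optimal: it is attained by the pair $123,312$, which we enumerate exactly. We also show that if every excluded pattern contains $132$ or $213$, then the number is $A_n^{1-o(1)}$.

**Keywords:** alternating sign matrix, pattern avoidance, ASM key, Grothendieck polynomial, plane partition

## 1 Introduction

An *alternating sign matrix* is a square matrix with entries in $\{0,1,-1\}$ in which the nonzero entries of each row and column alternate in sign and sum to $1$. By the theorem of Zeilberger [19] and Kuperberg [8], there are $A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}$ ASMs of size $n$. Stirling's formula gives
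$$\log A_n=\gamma n^2+O(n),\qquad \gamma=\log\frac{3\sqrt3}{4}.$$

Lascoux [10] attached a permutation, the key, to every ASM. Bouvel, Smith and Striker [4] used it to define pattern avoidance. They proved that the ASMs key-avoiding $231$, and those key-avoiding both $312$ and $321$, are counted by the Catalan numbers. They also identified the ASMs key-avoiding $312$ with the gapless monotone triangles of [1]. Most other cases in their tables were left open. In this paper, we determine all sets of patterns that give at most exponential growth, as the two Catalan classes do, and we find the slowest possible growth of the remaining classes.

We follow the conventions of [4]. The matrix of a permutation $\sigma$ has its $1$s in positions $(i,\sigma(i))$, with rows numbered from the top.

**Definition 1.1.** In an ASM, choose a $-1$ with no other $-1$ weakly southwest of it. Among the $1$s weakly southwest of it, keep those with no other such $1$ weakly to their northeast, and list them from top to bottom as $(i_0,j_0),\dots,(i_m,j_m)$. Replace these $1$s and the $-1$ by $0$s, and put $1$s at $(i_1,j_0),\dots,(i_m,j_{m-1})$. Repeating this step leads to a permutation, the *SW key*. For a set $S$ of patterns, $\mathrm{Av}^{\rm key}_n(S)$ is the set of ASMs of size $n$ whose SW key avoids every pattern in $S$.

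Write $\iota_k=12\cdots k$ and $\delta_k=k\cdots21$. For matrices $U$ and $V$, let $U\oplus V=\left(\begin{smallmatrix}U&0\\0&V\end{smallmatrix}\right)$ and $U\ominus V=\left(\begin{smallmatrix}0&U\\V&0\end{smallmatrix}\right)$.

**Definition 1.2.** A set $S$ of patterns is *restrictive* if each of the following five sequences, indexed by $k\ge1$, has a member containing a pattern of $S$:
$$\iota_k\ominus\delta_k,\qquad \iota_k\ominus\iota_k,\qquad(\delta_k\oplus\delta_k)\ominus\delta_k,\qquad(\delta_k\oplus\delta_k)\ominus\iota_k,\qquad\underbrace{12\ominus\cdots\ominus12}_{k}.$$

Our main result, Theorem 5.2, says that for every set $S$, finite or infinite,
$$|\mathrm{Av}_n^{\rm key}(S)|\le C_S^{\,n}\ \text{ if $S$ is restrictive},\qquad |\mathrm{Av}_n^{\rm key}(S)|\ge A_n^{1/3-o(1)}\ \text{ otherwise},$$
and that $1/3$ cannot be increased. In particular, no class has intermediate growth such as $n!$. Table 1 lists our conclusions for the cases marked open in [4].

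| Excluded patterns | Number of ASMs of size $n$ | Reference |
|---|---|---|
| $123$ & $312$ | exact formula; $A_n^{1/3+o(1)}$ | Theorem 2.6 |
| $132$, or $213$, or both | $A_ne^{-O(n^{3/2})}$ | Theorem 6.2 |
| any of the 16 patterns of size 4 containing $132$ or $213$ | $A_ne^{-O(n^{3/2})}$ | Theorem 6.2 |
| every other open case | at least $A_n^{1/3-o(1)}$ | Corollary 5.3 |

**Tab. 1:** Growth of the classes left open in [4].

Two earlier results are close in spirit. For *classical* avoidance of a single pattern in ASMs, Bouvel, Egge, Smith, Striker and Troyka [3] separate exponential from superexponential growth. For ASMs weighted by $2$ for each $-1$, Morales, Panova, Petrov and Yeliussizov [14] show that layered permutations asymptotically maximize the total weight of the ASMs with a given key. Theorem 6.2 gives the unweighted counterpart of the latter result, by a different method. Asymptotic estimates for gapless triangles appear in [1, Appendix A].

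Section 2 encodes ASMs by chains of partitions and treats the pair $123,312$. Section 3 proves the exponential upper bound, and Section 4 proves the lower bound for the fifth sequence. Section 5 combines these results, and Section 6 treats layered keys.

## 2 Chains of partitions and a first enumeration

It is convenient to turn matrices upside down. The *NW key* $\kappa(A)$ is defined by reflecting Definition 1.1 in a horizontal line. From now on, "key" means NW key, and $N(w)$ is the number of ASMs with key $w$. If $w^{\rm rev}$ denotes $w$ read backwards, then
$$|\mathrm{Av}_n^{\rm key}(S)|=\sum_{w\in S_n,\ w^{\rm rev}\text{ avoids }S}N(w).\tag{1}$$

Let $r_A(i,j)$ be the sum of the entries of $A$ in rows at most $i$ and columns at most $j$. A cell $(i,j)$ is a *crossing* if $r_A(i,j)-r_A(i-1,j-1)=2$, and a *blank* if this difference is $0$. Equivalently, its entry is $0$ and the partial sums to its left and above it are both $1$, respectively both $0$. Summing along diagonals shows that blanks and crossings are equinumerous. Denote their common number by $b(A)$, and the number of $-1$s by $\mathrm{neg}(A)$.

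The *label* of a crossing $(i,j)$ is $r_A(i,j)-1$. The *word* of $A$ lists the labels, with each crossing read before all crossings weakly northeast of it. If one crossing is strictly northwest of another, their labels differ by at least $2$. Hence the word is well defined up to commutations. We may read it by rows from the bottom, or by increasing $j-i$.

The *Demazure product* of a word is computed by starting from the identity and, for each successive letter $k$, multiplying on the right by $(k\ \ k{+}1)$ if this increases the length $\ell$. A permutation is below this product in Bruhat order if and only if one of its reduced words is a subword [6].

We write $\mathfrak S_w$ and $\mathfrak G_w$ for the Schubert and Grothendieck polynomials. The next theorem is due to Weigandt, building on [10]; part (c) is due to Lam, Lee and Shimozono [9].

**Theorem 2.1** ([18, Theorems 1.1, 1.2 and Section 4]).

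(a) *The key $\kappa(A)$ is the Demazure product of the word of $A$. In particular, $b(A)\ge\ell(\kappa(A))$.*

(b) $\displaystyle\mathfrak G_w(x,\dots,x)=\sum_{\kappa(A)=w}(-1)^{b(A)-\ell(w)}x^{b(A)}(1-x)^{\mathrm{neg}(A)}$.

(c) *$\mathfrak S_w(1,\dots,1)$ is the number of ASMs with key $w$ whose word is reduced.*

We view a partition $\lambda$ as a set of boxes $(x,y)$ with $x,y\ge1$. Let $\lambda^+$ be $\lambda$ together with all its addable boxes. Note that $\lambda\subseteq\mu$ implies $\lambda^+\subseteq\mu^+$.

**Definition 2.2.** A *chain* of size $n$ is a sequence of partitions $(\lambda_1,\dots,\lambda_n)$ with $\lambda_n=\emptyset$ and $\lambda_k\subseteq\lambda_{k+1}^+$ for $1\le k<n$. We set $\lambda_0=\emptyset$.

The next lemma restates the well-known encoding of ASMs by osculating paths (see [2]).

**Lemma 2.3.** *Setting $\lambda_k=\{(x,y):r_A(x+k-1,y+k-1)<k\}$ gives a bijection from ASMs of size $n$ to chains of size $n$. Under this bijection:*

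(a) *the crossings with label $k$ are the cells $(x+k,y+k)$ with $(x,y)\in\lambda_k\setminus\lambda_{k+1}$;*

(b) *the blanks are the cells $(x+k-1,y+k-1)$ with $(x,y)\in\lambda_k\setminus\lambda_{k-1}$, for $1\le k\le n$;*

(c) *the $1$s are in the cells $(x+k-1,y+k-1)$ with $(x,y)$ addable to $\lambda_k$ and not in $\lambda_{k-1}$, for $1\le k\le n$.*

**Proof:** The arrays $r_A$ are exactly the integer arrays on $\{0,\dots,n\}^2$ with $r(i,0)=r(0,i)=0$, $r(i,n)=r(n,i)=i$, and increments in $\{0,1\}$ along rows and columns. Such an array is determined by the sets $L_k=\{(i,j):r(i,j)<k\}$. The set $L_k$ consists of the points with $\min(i,j)<k$ and a translate of $\lambda_k$.

The increments are nonnegative exactly when every $\lambda_k$ is a partition. They are at most $1$ exactly when $(i,j)\in L_k$ implies $(i+1,j),(i,j+1)\in L_{k+1}$, which translates to $\lambda_k\subseteq\lambda_{k+1}^+$. In any chain, $\lambda_k$ lies in the staircase $(n-k,\dots,1)$, which gives the required boundary values. This proves the bijection.

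Now list the values of $r_A$ at $(i-1,j-1),(i-1,j),(i,j-1),(i,j)$. The conditions in (a), (b) and (c) say that these values are $(k-1,k,k,k+1)$, $(k-1,k-1,k-1,k-1)$ and $(k-1,k-1,k-1,k)$, respectively. $\square$

Thus the word can be read from the chain by increasing $y-x$, and the letter $k$ is absent exactly when $\lambda_k\subseteq\lambda_{k+1}$. The *$K$-truncation* of an ASM is the ASM with chain $(\lambda_{K+1},\dots,\lambda_n)$. Its word is obtained by deleting the letters $1,\dots,K$ and lowering the others by $K$.

**Example 2.4.** The ASM of size $3$ with a $-1$ has chain $((1),(1),\emptyset)$. Its word is the single letter $2$, so its key is $132$. Its $1$-truncation is the permutation $21$.

MacMahon's formula counts the plane partitions in an $a\times b\times c$ box:
$$M(a,b,c)=\prod_{i=1}^b\prod_{j=1}^c\frac{a+i+j-1}{i+j-1}.$$
This number is symmetric and weakly increasing in $a,b,c$. Stirling's formula gives $\log M(k,k,k)=(3\gamma+o(1))k^2$. Hence
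$$M(a,b,c)=A_n^{1/3+o(1)}\quad\text{if $a+b+c=n$ and $a,b,c$ differ by at most $1$.}\tag{2}$$

**Lemma 2.5.** *Let $a\ge0$ and $b,c\ge1$. Then $N(\iota_a\oplus(\iota_b\ominus\iota_c))=M(a,b,c)$. Moreover, $N(u\oplus v)\ge M(a,b,c)$ for every $u\in S_a$ and $v\in\{\iota_b\ominus\iota_c,\ \delta_{b+c}\}$.*

**Proof:** Since $v$ avoids $132$, the only ASM with key $v$ is $v$ itself [4, Proposition 2.3]. An ASM has key $\iota_a\oplus v$ exactly when its word omits $1,\dots,a$ and its $a$-truncation has key $v$. These ASMs therefore correspond to sequences
$$\lambda_1\subseteq\dots\subseteq\lambda_a\subseteq\lambda,\qquad \lambda=\{(x,y):r_v(x,y)=0\}.$$
For $v=\iota_b\ominus\iota_c$, the partition $\lambda$ is the $b\times c$ rectangle, so there are $M(a,b,c)$ sequences. For $v=\delta_{b+c}$, it contains this rectangle.

The words of all these ASMs are shifts of the word of $v$, which is reduced. So $\mathfrak S_{\iota_a\oplus v}(1,\dots,1)\ge M(a,b,c)$. The last claim follows from Theorem 2.1(c) and the factorization $\mathfrak S_{u\oplus v}=\mathfrak S_u\,\mathfrak S_{\iota_a\oplus v}$ [11, (4.6)]. $\square$

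**Theorem 2.6.** *For every $n\ge1$,*
$$|\mathrm{Av}_n^{\rm key}(123,312)|=1+\sum_{\substack{a+b+c=n\\ a\ge0,\ b,c\ge1}}M(a,b,c).$$
*As $n\to\infty$, this number is $A_n^{1/3+o(1)}$.*

**Proof:** There are $\binom n2+1$ permutations of size $n$ avoiding $321$ and $213$ [17]. The identity and the $\binom n2$ permutations $\iota_a\oplus(\iota_b\ominus\iota_c)$ avoid both patterns, so they are all of them. The formula follows from (1) and Lemma 2.5.

Suppose $b\ge c+2$. Passing from $M(a,b,c)$ to $M(a,b-1,c+1)$ replaces the factors $(a+s)/s$ with $b\le s<b+c$ by those with $c<s<b+c$, so the value does not decrease. By symmetry, the largest summand has balanced arguments, and (2) applies. $\square$

The formula gives $1,2,5,13,35,101,325$, in agreement with [4, Table 2].

## 3 Depth and exponential upper bounds

In this section, we bound $N(w)$ in terms of one statistic of $w$.

**Definition 3.1.** Let $\tau_w(i,j)$ be the least number of $1$s that must be deleted from the part of $w$ strictly southeast of $(i,j)$ to leave an increasing sequence. The *depth* of $w$ is
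$$\max_{i,j}\ \min\bigl(r_w(i,j),\tau_w(i,j)\bigr).$$

The first lemma relies on the link between Grothendieck polynomials and Castelnuovo–Mumford regularity developed in [16, 15].

**Lemma 3.2.** *If $v\in S_n$ satisfies $\tau_v(i,v(i))\le K$ for all $i$, then $N(v)\le2^{6Kn}$.*

**Proof:** Put $\ell=\ell(v)$ and $R=\mathbb C[z_{ij}:1\le i,j\le n]$. Let $I_v$ be generated, for all $i,j$, by the minors of size $r_v(i,j)+1$ of the northwest $i\times j$ submatrix of $(z_{ij})$. The ring $R/I_v$ is Cohen–Macaulay of dimension $n^2-\ell$ [5], with Hilbert series $\mathfrak G_v(1-t,\dots,1-t)/(1-t)^{n^2}$ [7]. By Theorem 2.1(b), this series is $H(t)/(1-t)^{n^2-\ell}$, where
$$H(t)=\sum_{\kappa(A)=v}(t-1)^{b(A)-\ell}\,t^{\mathrm{neg}(A)}.$$
Every term is at least $1$ at $t=2$, so $N(v)\le H(2)$.

We first bound the degree of $H$. By [15, Theorem 1.1], $\deg\mathfrak G_v$ is the sum over $i$ of the number of entries of $v(i)\cdots v(n)$ omitted by a longest increasing subsequence starting at $v(i)$. The $i$-th summand is $\tau_v(i,v(i))$ plus the number of later entries smaller than $v(i)$. Hence
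$$\deg H\le\deg\mathfrak G_v-\ell=\sum_i\tau_v(i,v(i))\le Kn.$$

The matrix $v$ has $\ell$ blanks, namely the cells with $v(i)>j$ and $v^{-1}(j)>i$. They include every cell with $r_v(i,j)=0$. Call the other blanks *deep*, and let $c$ be their number. We claim that $c\le4Kn$.

Consider the deep blanks on one northwest-southeast diagonal. Some $1$ of $v$, say $p$, lies northwest of the first of them. For each of these blanks, the $1$ in its row and the $1$ in its column form an inversion strictly southeast of $p$. Each $1$ belongs to at most two of these inversions, once through its row and once through its column. By hypothesis, some set of at most $K$ entries meets all the inversions. So the diagonal has at most $2K$ deep blanks, and the claim follows.

Finally, $I_v$ contains the $\ell-c$ variables $z_{ij}$ with $r_v(i,j)=0$. Since $R/I_v$ is Cohen–Macaulay, its quotient by a linear system of parameters has Hilbert series $H(t)$. This quotient is generated by at most $n^2-(\ell-c)-(n^2-\ell)=c$ linear forms. Thus $H$ has nonnegative coefficients, and their sum is at most the number of monomials of degree at most $Kn$ in $c$ variables. Therefore
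$$H(2)\le2^{Kn}\binom{5Kn}{Kn}\le2^{6Kn}.\qquad\square$$

**Lemma 3.3.** *Let $w\in S_n$ have depth $K$, and let $w'$ be the $K$-truncation of its matrix. Then $w'$ is a permutation with $\tau_{w'}(i,w'(i))\le K$ for all $i$. Moreover, the $K$-truncation of every ASM with key $w$ has key $w'$.*

**Proof:** By Lemma 2.3,
$$r_{w'}(i,j)=\max\bigl(r_w(i+K,j+K)-K,\,0\bigr).$$
A $-1$ in $w'$ would have surrounding values $(k-1,k,k,k)$ with $k\ge1$. These would force a negative entry in $w$, so $w'$ is a permutation.

If $w'$ has a $1$ at $(i,j)$, then $r_w(i+K,j+K)>K$, and so $\tau_w(i+K,j+K)\le K$. The displayed formula also shows that the part of $w'$ strictly southeast of $(i,j)$ equals the part of $w$ strictly southeast of $(i+K,j+K)$. This gives the bound on $\tau_{w'}$.

Now let $A$ have key $w$ and $K$-truncation $A'$. For $u\in S_{n-K}$, the word of $A'$ contains a reduced word of $u$ exactly when the word of $A$ contains a reduced word of $\iota_K\oplus u$. Thus $u\le\kappa(A')$ if and only if $\iota_K\oplus u\le w$. So $\kappa(A')$ depends only on $w$, and taking $A=w$ shows that it equals $w'$. $\square$

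**Theorem 3.4.** *If $w\in S_n$ has depth $K$, then $N(w)\le2^{8Kn}$.*

**Proof:** An ASM is determined by its $K$-truncation and by $\lambda_1,\dots,\lambda_K$. Each of these partitions fits in an $n\times n$ square, so it can be chosen in at most $4^n$ ways. By Lemmas 3.3 and 3.2, $N(w)\le4^{Kn}N(w')\le2^{8Kn}$. $\square$

## 4 Keys with blocks of size at most two

Let $B_m$ be the number of ASMs of size $2m$ whose word has only odd letters. Their keys are direct sums of copies of $12$ and $21$. We will show that $B_m\ge A_{2m}^{1/3}$ for large $m$.

Let $A$ be an ASM of size $m$ with chain $(\mu_1,\dots,\mu_m)$. Define

- $O_k$ as the set of addable boxes of $\mu_k$ that are not in $\mu_{k-1}$;
- $F_k$ as the set of removable boxes of $\mu_k$ that are not in $\mu_{k-1}$.

Put $p(A)=\sum_k|O_k|$ and $f(A)=\sum_k|F_k|$. By Lemma 2.3(c), $p(A)$ is the number of $1$s of $A$, which is $\mathrm{neg}(A)+m$. The $2$-enumeration of Mills, Robbins and Rumsey [13] therefore reads
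$$Z_m:=\sum_A2^{p(A)}=2^{m(m+1)/2}.$$

**Lemma 4.1.** *We have $B_m\ge\sum_A2^{p(A)+f(A)/4}$, where the sum is over the ASMs of size $m$.*

**Proof:** Choose partitions $\nu_k$ with $\mu_{k-1}\subseteq\nu_k\subseteq\mu_k^+$ for $1\le k\le m$. Then $(\nu_1,\mu_1,\dots,\nu_m,\mu_m)$ is a chain of size $2m$ whose word has no even letter. It suffices to find $2^{|O_k|+|F_k|/4}$ choices for $\nu_k$.

For $T\subseteq O_k$, consider the partition $\mu_k\cup\mu_{k-1}\cup T$. A box $z\in F_k$ is removable from it provided that neither the box to the right of $z$ nor the box below $z$ is in $T$. Let $g(T)$ be the number of such $z$. Removing any subset of them gives a valid $\nu_k$, and all these partitions are distinct.

For a uniformly random $T$, each $z\in F_k$ qualifies with probability at least $1/4$. By convexity, $\sum_T2^{g(T)}\ge2^{|O_k|+|F_k|/4}$. $\square$

Ignoring $f$ would give $B_m\ge Z_m$. This falls just short of our goal, since $\frac12\log2\approx0.3466$ while $\frac43\gamma\approx0.3488$. The next lemma supplies the difference. Let $\mathbb E$ denote expectation when $A$ is chosen with probability $2^{p(A)}/Z_m$.

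**Lemma 4.2.** *We have $\mathbb E\,p\le6\,\mathbb E f+1$.*

**Proof:** We sort the pairs $(k,z)$ with $z\in O_k$ into three cases.

Case 1: $k=m$. There is at most one such pair, since $\mu_m=\emptyset$.

Case 2: $k<m$ and $z\in\mu_{k+1}^+$. Adding $z$ to $\mu_k$ gives the chain of an ASM $A'$ in which $z\in F_k$. The map $(A,k,z)\mapsto(A',k,z)$ is injective. One value of $r_A$ has decreased by $1$, so two entries of the matrix have decreased and two have increased. Hence $p(A')\ge p(A)-2$, and $A$ is at most four times as likely as $A'$. The expected number of pairs in this case is therefore at most $4\,\mathbb Ef$.

Case 3: $k<m$ and $z=(x,y)\notin\mu_{k+1}^+$. Then $(x-1,y)$ or $(x,y-1)$ belongs to $\mu_k\setminus\mu_{k+1}$. By Lemma 2.3(a), the $1$ corresponding to $z$ has a crossing immediately east or south of it. Rotation by $180^\circ$ preserves the probability of an ASM and exchanges crossings with blanks. So it suffices to bound the expected number of $1$s with a blank immediately west or north of them.

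Suppose that the $1$ corresponding to $(x,y)\in O_k$ has a blank immediately west of it. By Lemma 2.3(b), $(x,y-1)\in\mu_k\setminus\mu_{k-1}$. The lowest box of column $y-1$ of $\mu_k$ is then removable, because $(x,y)\notin\mu_k$, and it is not in $\mu_{k-1}$. So it lies in $F_k$. It also determines $(x,y)$, as the addable box of the next column. There are thus at most $f(A)$ such $1$s. Transposing gives the same bound for blanks to the north, so this case contributes at most $2\,\mathbb Ef$. $\square$

**Theorem 4.3.** *For every $m$, we have $B_m^{24}\ge Z_m^{25}/(2A_m)$. Consequently, $B_m\ge A_{2m}^{1/3}$ for all sufficiently large $m$.*

**Proof:** By Jensen's inequality, $A_m/Z_m=\mathbb E\,2^{-p}\ge2^{-\mathbb Ep}$. Lemmas 4.1 and 4.2 and a second use of Jensen's inequality give
$$B_m\ge Z_m2^{\mathbb Ef/4}\ge Z_m2^{(\mathbb Ep-1)/24}\ge Z_m\Bigl(\frac{Z_m}{2A_m}\Bigr)^{1/24}.$$
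Thus $\log B_m\ge\bigl(\frac{25}{48}\log2-\frac{\gamma}{24}\bigr)m^2-O(m)$. The coefficient of $m^2$ exceeds $4\gamma/3$ if and only if $2^{157}>3^{99}$. This holds because $\log_23<1.585<157/99$. $\square$

## 5 The growth dichotomy

The reverses of the permutations in Definition 1.2 are
$$\iota_k\oplus\delta_k,\qquad\delta_k\oplus\delta_k,\qquad\iota_k\oplus(\iota_k\ominus\iota_k),\qquad\delta_k\oplus(\iota_k\ominus\iota_k),\qquad\underbrace{21\oplus\cdots\oplus21}_k.\tag{3}$$

**Lemma 5.1.** *For every $k$ there is a $D$ such that every permutation of depth at least $D$ contains one of the five permutations in (3).*

**Proof:** Take $(i,j)$ with $r_w(i,j)\ge D$ and $\tau_w(i,j)\ge D$. If $D\ge k^2$, then by the Erdős–Szekeres theorem the $1$s weakly northwest of $(i,j)$ contain $\iota_k$ or $\delta_k$. It suffices to find $\delta_k$, $\iota_k\ominus\iota_k$, or the last permutation of (3) strictly southeast of $(i,j)$.

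A maximal family of disjoint inversions in that region has at least $D/2$ members, since deleting its entries leaves an increasing sequence. Write these inversions as $(p_s,q_s)$, with $p_s$ northeast of $q_s$, and order them by the row of $p_s$. If $D$ is large, Ramsey's theorem gives $2k$ of them such that the relative position of $p_s,q_s,p_t,q_t$ is the same for all $s<t$.

If the $p_s$ or the $q_s$ form a decreasing sequence, we have found $\delta_k$. Otherwise both form increasing sequences. If some $p_s$ is northeast of some $q_t$ with $s\ne t$, then the $p$'s of one half of the family and the $q$'s of the other half form $\iota_k\ominus\iota_k$.

In the remaining case, let $s<t$. The entry $p_s$ is above $q_t$ but not northeast of it, so it is west of $q_t$. The entry $p_t$ is east of $q_s$ but not northeast of it, so it is below $q_s$. Thus the $s$-th inversion lies entirely northwest of the $t$-th, and we have found $21\oplus\cdots\oplus21$. $\square$

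**Theorem 5.2.** *Let $S$ be any set of permutation patterns.*

(a) *If $S$ is restrictive, then there is a constant $C$ with $|\mathrm{Av}_n^{\rm key}(S)|\le C^n$ for all $n$.*

(b) *If $S$ is not restrictive, then $|\mathrm{Av}_n^{\rm key}(S)|\ge A_n^{1/3-o(1)}$.*

*The exponent $1/3$ in (b) is best possible.*

**Proof:** Let $\mathcal C$ be the set of permutations $w$ such that $w^{\rm rev}$ avoids $S$. It is closed under taking patterns.

Suppose $S$ is restrictive. Each member of one of the five sequences is a pattern of the next, so for some $k$ no permutation in (3) belongs to $\mathcal C$. By Lemma 5.1, the depth is bounded on $\mathcal C$, say by $D$. By the Marcus–Tardos theorem [12], $\mathcal C$ has at most $C_0^n$ elements of size $n$, for some constant $C_0$. Theorem 3.4 and (1) now give $|\mathrm{Av}_n^{\rm key}(S)|\le(2^{8D}C_0)^n$.

Suppose $S$ is not restrictive. Then $\mathcal C$ contains every member of one of the sequences (3).

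If it is one of the first four, write $n=a+b+c$ with $a,b,c$ differing by at most $1$. Then $\mathcal C$ contains some $u\oplus v$ with $u\in\{\iota_a,\delta_a\}$ and $v\in\{\delta_{b+c},\iota_b\ominus\iota_c\}$. Lemma 2.5 and (2) give the bound.

If it is the fifth, then $\mathcal C$ contains all direct sums of copies of $1$ and $21$. Hence $|\mathrm{Av}_n^{\rm key}(S)|\ge B_{\lfloor n/2\rfloor}$, where for odd $n$ we replace each ASM $A$ by $A\oplus1$. Theorem 4.3 gives the bound.

Optimality follows from Theorem 2.6. $\square$

**Corollary 5.3.** *A single pattern gives at most exponential growth if and only if it is $1$, $12$, $21$ or $231$. A set of patterns of size $3$ does so if and only if it includes one of*
$$\{231\},\quad\{123,321\},\quad\{312,321\},\quad\{123,132,312\},\quad\{123,213,312\}.$$
*In all other cases, the number of ASMs is at least $A_n^{1/3-o(1)}$.*

**Proof:** All five sequences of Definition 1.2 contain $231$, and hence $1$, $12$ and $21$. The other patterns of size $3$ occurring in them are, in order,
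$$\{123,321\},\quad\{123,312\},\quad\{132,213,321\},\quad\{123,132,213,312,321\},\quad\{312,321\}.$$
This gives the statement about sets of patterns of size $3$. A pattern of size at least $4$ contains a pattern of size $3$ other than $231$, since two overlapping triples of consecutive entries cannot both form $231$. It is therefore absent from one of the five sequences. $\square$

## 6 Layered keys and patterns of maximal growth

A permutation is *layered* if it is a direct sum of decreasing permutations. In this section, we show that a small enlargement of any ASM makes its key layered.

Given integers $1=k_0\le k_1\le\dots\le k_t=m$, we *split* an ASM of size $m$ by inserting in its chain one extra copy of $\lambda_{k_s}$, next to the original, for each $0<s<t$. The result is a chain of size $m+t-1$. Write $J_s=\{k:k_{s-1}\le k<k_s\}$; these intervals may be empty.

**Lemma 6.1.** *For fixed $k_0,\dots,k_t$, splitting is injective. The key of a split ASM has the form $u_1\oplus\dots\oplus u_t$, where $u_s$ has size $|J_s|+1$. If the original ASM is $A\ominus\delta_L$ and $|J_s|\le L$ for all $s$, then every $u_s$ is decreasing.*

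**Proof:** Injectivity is clear. Two equal consecutive partitions produce no letter. So by Lemma 2.3(a), splitting raises the letters in $J_s$ by $s-1$ and makes no other change to the word. Letters from different intervals now commute. Thus the key is a direct sum, and $u_s$ is the Demazure product of the subword formed by the letters in $J_s$, shifted so that $J_s$ starts at $1$.

Suppose the original ASM is $A\ominus\delta_L$, of size $m$. For $c\le L$, its $c$-th row from the bottom has a $1$ in column $c$, followed by crossings labelled $1,2,\dots,m-c$. If $J_s=\{a,\dots,b\}$ has at most $L$ elements, the word therefore contains the subword
$$(a,\dots,b)\,(a,\dots,b-1)\cdots(a).$$
After shifting, this is a reduced word of the decreasing permutation, so $u_s$ is decreasing. $\square$

**Theorem 6.2.**

(a) *For $n\ge6$, some layered $w\in S_n$ satisfies $N(w)\ge A_{n-2\lceil\sqrt n\rceil+1}$. Consequently, if every pattern in $S$ contains $132$ or $213$, then*
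$$A_ne^{-O(n^{3/2})}\le|\mathrm{Av}_n^{\rm key}(S)|\le A_n.$$

(b) *If $\pi$ has a monotone subsequence of length $q\ge3$, then*
$$|\mathrm{Av}_n^{\rm key}(\pi)|\ge A_n^{\left(\frac{q-2}{q-1}\right)^2-o(1)}.$$

**Proof:** (a) Put $L=\lceil\sqrt n\rceil$. For $A$ of size $n-2L+1$, the word of $A\ominus\delta_L$ has letters in $\{1,\dots,n-L\}$. Divide this set into $L$ intervals of size at most $L$, and split accordingly. By Lemma 6.1, we obtain distinct ASMs of size $n$, all with the same layered key. The reverse of a layered permutation avoids $132$ and $213$, so the second statement follows from (1).

(b) Suppose first that $\pi$ contains $\iota_q$. Put $t=\lceil n/(q-1)\rceil$, and split all ASMs of size $n-t+1$ using $t$ intervals of size at most $q-2$. The resulting keys have blocks of size at most $q-1$, so they avoid $\delta_q$.

Suppose next that $\pi$ contains $\delta_q$. Put $t=q-1$ and $L=\lceil(n-t)/t\rceil$. For all $A$ of size $n-t+1-L$, split $A\ominus\delta_L$ using $t$ intervals of size at most $L$. The resulting key has $q-1$ layers, so it avoids $\iota_q$.

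In both cases, the keys avoid $\pi^{\rm rev}$, and we have injected the ASMs of size $\frac{q-2}{q-1}n-O(1)$ into those of size $n$. The bound follows from (1). $\square$

**Remark 6.3.** Exactly $2^{k-1}$ patterns of size $k$ avoid both $132$ and $213$ [17]. Theorem 6.2(a) determines the leading term of $\log|\mathrm{Av}^{\rm key}_n(\pi)|$ for all the other patterns. For the exceptional patterns, part (b) and the Erdős–Szekeres theorem give the lower bound $A_n^{1-O(k^{-1/2})-o(1)}$. We have not determined their exact exponents, even for $123$, $312$ and $321$. We expect that the exponent is strictly less than $1$ for every exceptional pattern, but we do not prove this.
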